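\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E\,}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{John and L\"owner ellipsoids in spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $d\ge2$, each convex body in the hyperbolic space $\Hy^d$ lies in a unique ellipsoid of minimal volume, and each convex body in the sphere $\Sp^d$ contains a unique ellipsoid of maximal volume. The two opposite problems may have several solutions. This settles the uniqueness question left open by Weber and Schr\"ocker in the hyperbolic and elliptic planes. We also decide uniqueness for all other quermassintegrals. The extremal ellipsoids are characterized by a John decomposition whose weights, in the case of volume, are proportional to the elliptic integrals
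\[
\int_0^1\frac{t^d\dd t}{(1+\eps a_i^2t^2)\sqrt{1-t^2}\,\prod_{j=1}^d\sqrt{1+\eps a_j^2t^2}},\qquad i=1,\dots,d.
\]
Here $\eps=\pm1$ is the curvature and $a_i$ are the (hyperbolic) tangents of the semiaxes. As an application we show that for $d\ge8$ Ball's volume ratio inequality holds on the sphere with the Euclidean constant, which is optimal.
\end{abstract}

\maketitle

\section{Introduction and main result}

A convex body $K\subset\R^d$ contains exactly one ellipsoid of maximal volume, its \emph{John ellipsoid}, and lies in exactly one ellipsoid of minimal volume, its \emph{L\"owner ellipsoid} \cite{John,DLL}. An inscribed or circumscribed unit ball $\B^d$ is extremal if and only if it touches $\partial K$ at points $u_1,\dots,u_N$ such that
\begin{equation}\label{eq:john}
\sum_{j}c_ju_j=0,\qquad \sum_{j}c_j\,u_j\otimes u_j=\frac1d\,I
\end{equation}
for some $c_j>0$, see \cite{John,Ball92}. The circumscribed ellipsoid remains unique if the volume is replaced by another intrinsic volume \cite{Gruber,Schr}. These ellipsoids are a basic tool in the geometry of normed spaces, in reverse isoperimetric problems and in convex optimization.

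The same problems make sense in the sphere and in hyperbolic space. Let $d\ge2$, write $x=(x_0,x')\in\R\times\R^d$, and put
\[
\Sp^d=\{x_0^2+|x'|^2=1\}\quad(\eps=1),\qquad \Hy^d=\{x_0^2-|x'|^2=1,\ x_0>0\}\quad(\eps=-1).
\]
A \emph{convex body} is a compact convex set with interior points, which on the sphere is required to lie in an open hemisphere. The \emph{chart} $p(x)=x'/x_0$, $x_0>0$, identifies a hemisphere with $\R^d$ and $\Hy^d$ with the open unit ball. For $a=(a_1,\dots,a_d)$ with $a_i>0$, and $a_i<1$ if $\eps=-1$, let
\[
D=\diag(a_1,\dots,a_d),\qquad \cE(a)=p^{-1}(D\B^d).
\]
An \emph{ellipsoid} is an isometric image of some $\cE(a)$. Its semiaxes are $\arctan a_i$ or $\artanh a_i$. For $k=1,\dots,d$, the \emph{quermassintegral} $U_k(K)$ is the invariant measure of the set of totally geodesic $(d-k)$-planes meeting $K$. Thus $U_1$ is the mean width and $U_{d-1}$ is the surface area, up to constants, and $U_d(K)=|K|$ is the volume.

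The Euclidean theory rests on affine invariance and on the product formula for the volume of an ellipsoid. Both are lost in curved space, and to our knowledge only partial results in dimension two are available. Weber and Schr\"ocker studied enclosing ellipses of minimal area in the elliptic plane \cite{WS12} and in the hyperbolic plane \cite{WS13}. They proved uniqueness when the centre or the axes are prescribed, and otherwise under additional conditions on the enclosed set. Whether uniqueness holds in general was left open. Seeger and Torki \cite{ST} found unique extremal elliptic cones in all dimensions, but they measure a cone by the Euclidean volume of a certain truncation and not by spherical volume.

Our main result is the following.

\begin{theorem}\label{thm:main}
\textup{(i)} Let $K\subset\Hy^d$ be a convex body and $k\in\{1,\dots,d\}$. Among the ellipsoids containing $K$, exactly one has minimal $U_k$.

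\textup{(ii)} Let $K\subset\Sp^d$ be a convex body. Among the ellipsoids contained in $K$, exactly one has maximal volume. Among those containing $K$, exactly one has minimal $U_1$.
\end{theorem}

This list is complete. To ensure that extrema are attained, in the next theorem we also admit \emph{degenerate} ellipsoids, that is, lower-dimensional ellipsoids and their spherical polars.

\begin{theorem}\label{thm:fail}
In each of the following problems some convex body has several extremal ellipsoids: maximal $U_k$ inside a body in $\Hy^d$, for any $k$; maximal $U_k$ inside a body in $\Sp^d$, for $k<d$; minimal $U_k$ around a body in $\Sp^d$, for $k>1$. For $d=2$ the body can be chosen so that all its extremal ellipses are non-degenerate.
\end{theorem}

So the question of Weber and Schr\"ocker has a positive answer in the hyperbolic plane and a negative one in the elliptic plane.

We deduce Theorem~\ref{thm:main} from an analogue of \eqref{eq:john}. Fix $k$ and put
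\begin{equation}\label{eq:w}
w_i=\frac{a_i\,\partial_{a_i}U_k(\cE(a))}{\sum_j a_j\,\partial_{a_j}U_k(\cE(a))},\qquad W=\diag(w_1,\dots,w_d).
\end{equation}
Let $\cE(a)\subset K$ or $\cE(a)\supset K$. A \emph{contact direction} is a unit vector $u\in\R^d$ with $p^{-1}(Du)\in\partial K$. We call $\cE(a)$ \emph{balanced} if there are contact directions $u_1,\dots,u_N$ and numbers $c_j>0$ with
\begin{equation}\label{eq:bal}
\sum_jc_ju_j=0,\qquad\sum_jc_j\,u_j\otimes u_j=W.
\end{equation}
Taking traces gives $\sum_jc_j=1$.

\begin{theorem}\label{thm:contact}
In both spaces and for every $k$, an inscribed ellipsoid $\cE(a)$ of maximal $U_k$ and a circumscribed ellipsoid $\cE(a)$ of minimal $U_k$ are balanced. Conversely, a balanced ellipsoid $\cE(a)$ is the unique extremal ellipsoid in each of the following cases:
\begin{itemize}
\item[(a)] $K\subset\cE(a)\subset\Hy^d$ and $k$ is arbitrary;
\item[(b)] $\cE(a)\subset K\subset\Sp^d$ and $k=d$;
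\item[(c)] $K\subset\cE(a)\subset\Sp^d$, $k=d$, and $a_i^2w_i<1$ for all $i$. The last condition holds if all semiaxes are shorter than $\arctan\sqrt d$.
\end{itemize}
\end{theorem}

For $k=d$ we call the ellipsoid in (a) the \emph{L\"owner ellipsoid} of $K$, and the one in (b) the \emph{John ellipsoid} of $K$.

\begin{corollary}\label{cor:incl}
If $\cE(a)$ is the John ellipsoid of $K\subset\Sp^d$, then $K\subset\cE(a_1/w_1,\dots,a_d/w_d)$. If $\cE(a)$ is the L\"owner ellipsoid of $K\subset\Hy^d$, then $\cE(w_1a_1,\dots,w_da_d)\subset K$.
\end{corollary}

We replace the product formula by a one-dimensional integral. The idea comes from Gusakova, Spodarev and Zaporozhets \cite{GSZ}, who credit it to \cite{MTY}: a function of a quadratic form is written as a mixture of Gaussians, after which the integration splits over the coordinates. In this way they expressed the intrinsic volumes of Euclidean ellipsoids by elliptic integrals. (The other uniqueness problem mentioned in \cite{GSZ}, whether intrinsic volumes determine an ellipsoid, was recently solved in \cite{MTY26}.) Let $\kappa_m$ be the volume of $\B^m$.

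\begin{proposition}\label{prop:vol}
The volume $V(a)=|\cE(a)|$ equals
\begin{equation}\label{eq:vol}
V(a)=2\kappa_{d-1}\,a_1\cdots a_d\int_0^1\frac{t^d\dd t}{\sqrt{1-t^2}\,\prod_{j=1}^d\sqrt{1+\eps a_j^2t^2}}.
\end{equation}
For $\eps=1$, the function $\log V$ is concave in $(\log a_1,\dots,\log a_d)$, and $V$ is strictly convex in $(a_1^{-2},\dots,a_d^{-2})$.
\end{proposition}

For $\eps=1$, formula \eqref{eq:vol} describes the distribution of a Gaussian quadratic form, and we do not claim it as new. Let $\E$ denote the mean with respect to the probability density on $(0,1)$ proportional to the integrand in \eqref{eq:vol}. For $k=d$, differentiation gives
\begin{equation}\label{eq:gamma}
w_i=\frac{\gamma_i}{\gamma},\qquad \gamma_i=a_i\,\partial_{a_i}\log V(a)=\E\frac1{1+\eps a_i^2t^2}>0,\qquad\gamma=\sum_{i=1}^d\gamma_i.
\end{equation}

Section~\ref{sec:ex} contains examples, including those which prove Theorem~\ref{thm:fail}. In Section~\ref{sec:vr} we apply \eqref{eq:bal} and \eqref{eq:vol} to the volume ratio of spherical convex bodies. Section~\ref{sec:basic} collects the standard facts we use, and the remaining proofs are in Section~\ref{sec:proofs}.

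\section{Examples}\label{sec:ex}

If all $a_i$ are equal, then $w_i=1/d$ and \eqref{eq:bal} becomes \eqref{eq:john}. Hence the John ellipsoid of a regular simplex in $\Sp^d$ is its inscribed ball, and the L\"owner ellipsoid of a regular simplex in $\Hy^d$ is its circumscribed ball. A regular simplex centred at $e_0=(1,0)$ is a Euclidean regular simplex in the chart. Its circumradius there is $d$ times its inradius, so Corollary~\ref{cor:incl} is sharp.

The next examples prove Theorem~\ref{thm:fail}. They use the fact that a unique extremal ellipsoid must inherit all symmetries of the body.

\emph{Inscribed ellipsoids, $k<d$.} Put $m=d-k+1\ge2$. Let $\Delta\subset\R^m$ be a regular simplex with centre $0$ and inradius $1$, and let $K_R=\Delta\times R\B^{k-1}$. An ellipsoid in $K_R$ invariant under the symmetries of $K_R$ is centred at $0$, and its matrix is scalar on each of the two factors. It therefore lies in the ellipsoid $E_R$ with $m$ semiaxes $1$ and $k-1$ semiaxes $R$. By \cite[Theorem~1]{GSZ}, the $k$-th intrinsic volume of a Euclidean ellipsoid with semiaxes $b_1,\dots,b_d$ is
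\[
V_k=\kappa_k\sum_{i=1}^db_i^2\,s_{k-1}\big((b_j^2)_{j\ne i}\big)\int_0^\infty\frac{t^{k-1}\dd t}{(1+b_i^2t^2)\prod_{j}\sqrt{1+b_j^2t^2}},
\]
where $s_{k-1}$ is the elementary symmetric polynomial. We use the bound $t/\sqrt{1+R^2t^2}\le1/R$. The terms belonging to the long semiaxes are then $O(R^{k-2})$, and as $R\to\infty$,
\[
V_k(E_R)\le\kappa_kR^{k-1}(mI_m+o(1)),\qquad I_m=\int_0^\infty\frac{\dd t}{(1+t^2)^{1+m/2}}.
\]
The edges of $\Delta$ have length $\sqrt{2m(m+1)}$. So $K_R$ contains a $k$-dimensional ellipsoid $F_R$ with $V_k(F_R)=\kappa_kR^{k-1}\sqrt{m(m+1)/2}$. Since $I_2=\pi/4$ and $I_m\le I_3=2/3$ for $m\ge3$, we have $mI_m<\sqrt{m(m+1)/2}$. Fix $R$ with $V_k(F_R)>V_k(E_R)$. By \eqref{eq:small} below, for small $\eta>0$ and in either space,
\[
U_k(p^{-1}(\eta F_R))>U_k(p^{-1}(\eta E_R)).
\]
Thus no maximizer in $p^{-1}(\eta K_R)$ is invariant, and there are several of them.

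For $d=2$, $k=1$, replace the triangle $\Delta$ by a nearby body with the same symmetries and a smooth boundary of positive curvature. The strict inequality persists, and now no segment is a maximizer. Indeed, given a chord, a projective map makes the tangents at its ends perpendicular to it. The body then contains two equal discs touching the boundary at these ends. Their convex hull contains a non-degenerate ellipse containing the chord, and this ellipse has larger $U_1$.

\emph{Inscribed ellipsoids in $\Hy^d$, $k=d$.} Let $K$ be the convex hull of the two unit balls whose centres lie on the first axis at distance $\ell>1$ from $e_0$. In the chart, $K$ lies in the cylinder
\[
|y_1|\le\alpha=\tanh(\ell+1),\qquad |(y_2,\dots,y_d)|\le\beta=\frac{\sinh1}{\cosh(\ell-1)}.
\]
An invariant ellipsoid in $K$ therefore lies in $\cE(\alpha,\beta,\dots,\beta)$. By \eqref{eq:vol}, as $\ell\to\infty$ its volume is at most a constant times
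\[
\beta^{d-1}\int_0^1\frac{\dd t}{\sqrt{(1-t)(1-\alpha t)}}=O\big(\ell e^{-(d-1)\ell}\big).
\]
For large $\ell$ this is less than the volume of a unit ball, so the maximizer is not unique.

\emph{Circumscribed ellipsoids in $\Sp^d$, $k>1$.} By \eqref{eq:polar} below, it suffices to take the polar of the first example with $d+1-k$ in place of $k$. In particular, we obtain a convex body in $\Sp^2$ with at least three enclosing ellipses of minimal area.

\section{Volume ratio of spherical convex bodies}\label{sec:vr}

Ball \cite{Ball91} proved that the volume of a convex body in $\R^d$ is at most
\[
v_d=\frac{d^{d/2}(d+1)^{(d+1)/2}}{d!\,\kappa_d}
\]
times the volume of its John ellipsoid, with equality for simplices. His proof first maps the ellipsoid to a ball, which cannot be done on the sphere. We follow his use of the Brascamp--Lieb inequality in $\R^{d+1}$. The new point is that the weights \eqref{eq:gamma} leave room for $d$ additional Gaussian factors, which account for the curvature.

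\begin{theorem}\label{thm:vr}
Let $\cE$ be the John ellipsoid of a convex body $K\subset\Sp^d$. Then $|K|\le d^d|\cE|$. If $d\ge8$, then
\[
|K|<v_d\,|\cE|,
\]
and $v_d$ cannot be replaced by a smaller constant.
\end{theorem}

We expect the second bound to hold for $2\le d\le7$ as well, but we have not proved this.

\begin{proof}
Small regular simplices show that no constant below $v_d$ is possible. Let $\cE=\cE(a)$ and let $u_j,c_j$ satisfy \eqref{eq:bal}. By \eqref{eq:gamma}, $0<\gamma_i<1$ and $\gamma<d$. Corollary~\ref{cor:incl} and the concavity in Proposition~\ref{prop:vol} give
\begin{equation}\label{eq:crude}
\frac{|K|}{|\cE|}\le\frac{V(a_1/w_1,\dots,a_d/w_d)}{V(a)}\le\prod_iw_i^{-\gamma w_i}\le d^{\gamma}.
\end{equation}
This proves the first claim. Now let $d\ge8$. The inequalities $d!\le e\,d^{d+1/2}e^{-d}$, $\kappa_d\le(2\pi e/d)^{d/2}/\sqrt{\pi d}$ and $(1+1/d)^{d+1}\ge e$ yield
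\[
v_d\ge\sqrt{\frac{\pi d}{e}}\Big(\frac{ed}{2\pi}\Big)^{d/2}>\sqrt d\cdot3.4^{d/2}>d^{11/4}.
\]
In view of \eqref{eq:crude} we may assume $\gamma>11/4$.

\emph{Step 1: an upper bound for $|K|$.} The set $\bar K=D^{-1}p(K)$ lies in the half-spaces $\langle x,u_j\rangle\le1$. By \eqref{eq:bal}, the unit vectors $n_j=(1,-\sqrt\gamma\,u_j)/\sqrt{1+\gamma}$ satisfy
\[
\sum_j(1+\gamma)c_j\,n_j\otimes n_j+\sum_{i=1}^d(1-\gamma_i)\,e_i\otimes e_i=I_{d+1}.
\]
Apply \eqref{eq:BL} with the function $e^{-s/\sqrt{1+\gamma}}\mathbf 1_{\{s\ge0\}}$ for each $n_j$ and the function $\exp\big(-\frac{\gamma a_i^2s^2}{2(d+2)(1-\gamma_i)}\big)$ for $e_i$. Restrict the integral on the left to the points $(\tau,\tau x/\sqrt\gamma)$ with $\tau>0$ and $x\in\bar K$. This gives
\[
\gamma^{-d/2}\int_{\bar K}\int_0^\infty\tau^de^{-\tau-\frac{\tau^2|Dx|^2}{2(d+2)}}\dd\tau\dd x\le(1+\gamma)^{\frac{1+\gamma}2}\prod_i\Big(\frac{2\pi(d+2)(1-\gamma_i)}{\gamma a_i^2}\Big)^{\frac{1-\gamma_i}2}.
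\]
In the inner integral write $|Dx|=\tan\theta$ and $\tau=s\cos\theta$. By Jensen's inequality for the density $s^de^{-s}/d!$, this integral equals
\[
\cos^{d+1}\theta\int_0^\infty s^de^{-s}\,e^{s(1-\cos\theta)-\frac{s^2\sin^2\theta}{2(d+2)}}\dd s\ \ge\ d!\cos^{d+1}\theta\;e^{(d+1)(1-\cos\theta-\frac12\sin^2\theta)}\ \ge\ d!\cos^{d+1}\theta.
\]
Since $|K|=a_1\cdots a_d\int_{\bar K}(1+|Dx|^2)^{-(d+1)/2}\dd x$, we obtain
\begin{equation}\label{eq:up}
(d!\,|K|)^2\le\gamma^\gamma(1+\gamma)^{1+\gamma}\big(2\pi(d+2)\big)^{d-\gamma}\prod_ia_i^{2\gamma_i}(1-\gamma_i)^{1-\gamma_i}.
\end{equation}

\emph{Step 2: comparison with $|\cE|$.} For $t\in(0,1)$ put
\[
y_i=\frac1{1+a_i^2t^2},\qquad Y=\sum_iy_i,\qquad Z=\frac1{t^2}-1,
\]
so that $\E y_i=\gamma_i$. The function $t^{d-1}\sqrt{1-t^2}\prod_j(1+a_j^2t^2)^{-1/2}$ vanishes at $0$ and $1$. Its derivative is the integrand of \eqref{eq:vol} multiplied by $(Y-1)Z-1$. Hence $\E[(Y-1)Z]=1$. Both $Y$ and $Z$ decrease in $t$, so Chebyshev's integral inequality gives $(\gamma-1)\E Z\le1$. Therefore
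\begin{equation}\label{eq:parts}
\E[(d-Y)Z]=(d-1)\E Z-1\le\frac{d-\gamma}{\gamma-1}.
\end{equation}
Let $H(y)=y\log y+(1-y)\log(1-y)$. We have $1-y_i=a_i^2t^2y_i$ and $(1+a_i^2)y_i=1+(1-y_i)Z$, so
\[
H(y_i)=\log y_i+(1-y_i)\log(a_i^2t^2)\le-\log(1+a_i^2)+(1-y_i)Z+(1-y_i)\log a_i^2.
\]
As $H$ is convex, $H(\gamma_i)\le\E H(y_i)$. Summing over $i$ and using \eqref{eq:parts}, we get
\[
\prod_ia_i^{2\gamma_i}(1-\gamma_i)^{1-\gamma_i}\le e^{\frac{d-\gamma}{\gamma-1}}\prod_i\gamma_i^{-\gamma_i}\prod_i\frac{a_i^2}{1+a_i^2}.
\]
The last product is at most $(|\cE|/\kappa_d)^2$, by \eqref{eq:vol} and the identity $2\kappa_{d-1}\int_0^1t^d(1-t^2)^{-1/2}\dd t=\kappa_d$. Moreover, $\gamma^\gamma\prod_i\gamma_i^{-\gamma_i}=\prod_iw_i^{-\gamma w_i}\le d^\gamma$. Inserting this into \eqref{eq:up} yields
\[
\Big(\frac{|K|}{v_d|\cE|}\Big)^2\le\frac{(1+\gamma)^{1+\gamma}}{(1+d)^{1+d}}\Big(2\pi\Big(1+\frac2d\Big)e^{\frac1{\gamma-1}}\Big)^{d-\gamma}.
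\]
By concavity of the logarithm,
\[
\log\frac{(1+d)^{1+d}}{(1+\gamma)^{1+\gamma}}=\int_{1+\gamma}^{1+d}(1+\log s)\dd s\ge(d-\gamma)\log\Big(e\sqrt{(1+\gamma)(1+d)}\Big).
\]
For $d\ge8$ and $\gamma>11/4$ we have
\[
2\pi\Big(1+\frac2d\Big)e^{\frac1{\gamma-1}}\le\frac52\,\pi e^{4/7}<14,\qquad e\sqrt{(1+\gamma)(1+d)}>15.
\]
Hence $|K|<v_d|\cE|$.
\end{proof}

\section{Basic facts from convex geometry}\label{sec:basic}

The chart $p$ maps geodesic segments to segments, and isometries act in it as projective maps. The ellipsoids lying in the domain of $p$ are exactly the preimages of the Euclidean ellipsoids contained in its range. Indeed, such a preimage is a component of the set $\{M\ge0\}$ for a quadratic form $M$ of signature $(1,d)$. Move a point where $M$ is maximal on the space to $e_0$. Then the terms $x_0x_i$ disappear, and a rotation about $e_0$ makes $M$ diagonal.

Let $G(d,k)$ be the Grassmannian with its invariant probability measure, and let $P_L$ be the orthogonal projection onto $L$. Written in the chart, the invariant measure on planes \cite[Chapter~17]{San} gives, with a suitable normalization,
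\begin{equation}\label{eq:crofton}
U_k(p^{-1}(X))=\int_{G(d,k)}\int_{P_LX}(1+\eps|z|^2)^{-\frac{d+1}2}\dd z\dd L.
\end{equation}
In particular, $U_k(p^{-1}(z+A\B^d))$ is continuous in $(z,A)$ and smooth where $A$ is invertible. Its derivative under dilations of a centred ellipsoid is positive, so \eqref{eq:w} is well defined. By Kubota's formula, for compact convex $X$,
\begin{equation}\label{eq:small}
\lim_{\eta\to0}\eta^{-k}\,U_k(p^{-1}(\eta X))=c_{d,k}V_k(X),\qquad c_{d,k}>0.
\end{equation}

The \emph{polar} of $K\subset\Sp^d$ is $K^\circ=\{y\in\Sp^d:\langle x,y\rangle\le0\text{ for all }x\in K\}$. Polarity reverses inclusions and maps convex bodies to convex bodies and ellipsoids to ellipsoids. Let $K$ be a non-empty compact convex subset of an open hemisphere. Almost surely, a random linear subspace of $\R^{d+1}$ misses $K$ if and only if its orthogonal complement meets $K^\circ$. Hence (cf.\ \cite{GHS})
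\begin{equation}\label{eq:polar}
\frac{U_k(K)}{U_k(\Sp^d)}+\frac{U_{d+1-k}(K^\circ)}{U_{d+1-k}(\Sp^d)}=\text{const},
\end{equation}
where the constant does not depend on $K$. Here $U_k$ is understood as the measure of the set of $(d+1-k)$-dimensional linear subspaces meeting the set, for which the constant is $1$.

We also use the following classical results.

\emph{Anderson's inequality} \cite{And}. If $C\subset\R^d$ is an origin-symmetric convex body, then the Euclidean volume of $(z+C)\cap r\B^d$ is at most that of $C\cap r\B^d$. For $z\ne0$ the inequality is strict when $r$ is slightly larger than the circumradius of $C$, since then $C\subset r\B^d$ but $z+C\not\subset r\B^d$. Integrating over $r$, we get for $\eps=1$
\begin{equation}\label{eq:anderson}
|p^{-1}(z+C)|<|p^{-1}(C)|,\qquad z\ne0.
\end{equation}

\emph{Pr\'ekopa's theorem} \cite{Pre}. Marginals of log-concave functions are log-concave.

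\emph{The Brascamp--Lieb inequality} in Ball's form \cite{Ball91}. If $n_j$ are unit vectors, $\beta_j>0$ and $\sum_j\beta_j\,n_j\otimes n_j=I_{d+1}$, then for integrable $f_j\ge0$,
\begin{equation}\label{eq:BL}
\int_{\R^{d+1}}\prod_jf_j(\langle\xi,n_j\rangle)^{\beta_j}\dd\xi\le\prod_j\Big(\int_\R f_j\Big)^{\beta_j}.
\end{equation}

\emph{Two matrix facts.} The diagonal of a symmetric matrix is a convex combination of permutations of its vector of eigenvalues (Schur). If $M,G$ are symmetric with decreasingly ordered eigenvalues $\lambda_i(M),\lambda_i(G)$, then
\begin{equation}\label{eq:trace}
\tr(MG)\le\sum_i\lambda_i(M)\lambda_i(G),
\end{equation}
with equality only if a single orthonormal basis diagonalizes both matrices in this order \cite{Theo}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:contact}}

\emph{Extremal ellipsoids are balanced.} We adapt John's variational argument. Let $\bar K=D^{-1}p(K\cap\{x_0>0\})$, a closed convex subset of $\R^d$. For $z\in\R^d$ and a symmetric matrix $S$, both small, put
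\[
\Phi(z,S)=U_k\big(p^{-1}(D(z+(I+S)\B^d))\big).
\]
This function is smooth and invariant under the reflections in the coordinate hyperplanes. Hence its differential at $(0,0)$ involves only the diagonal of $S$. By \eqref{eq:w} it equals $\lambda\tr(WS)$ for some $\lambda>0$.

Suppose that $(0,W)$ is not in the convex hull of the compact set of pairs $(u,u\otimes u)$, where $u$ is a contact direction. We separate it from this set and then add a multiple of $I$ to $S$, using $\tr W=\tr(u\otimes u)=1$. This gives $(z,S)$ with
\[
\langle z,u\rangle+\langle Su,u\rangle<0<\tr(WS)\qquad\text{for all contact directions }u.
\]

In the inscribed case, the support function $h$ of $\bar K$ is lower semicontinuous and at least $1$ on $\Sp^{d-1}$. It equals $1$ exactly at the contact directions. The support function of $tz+(I+tS)\B^d$ is $1+t(\langle z,v\rangle+\langle Sv,v\rangle)+O(t^2)$ on $\Sp^{d-1}$. By compactness it is below $h$ for small $t>0$, while $\Phi(tz,tS)>\Phi(0,0)$. This contradicts maximality.

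In the circumscribed case we have, uniformly in $x\in\bar K$,
\[
|(I-tS)^{-1}(x+tz)|^2=|x|^2+2t(\langle z,x\rangle+\langle Sx,x\rangle)+O(t^2).
\]
By compactness, $\bar K\subset-tz+(I-tS)\B^d$ for small $t>0$, while $\Phi(-tz,-tS)<\Phi(0,0)$. This contradicts minimality.

\emph{Case \textup{(a)}.} For a positive definite $d\times d$ matrix $Q$ let
\[
X_Q=\{x\in\Hy^d:\langle Qx',x'\rangle\le1\},\qquad F(Q)=U_k(X_Q).
\]
In the chart, $X_Q$ is given by $\langle(Q+I)y,y\rangle\le1$. So $\cE(a)=X_{Q_0}$ with $Q_0=\diag(q_i)$ and $q_i=a_i^{-2}-1$. Polar coordinates in \eqref{eq:crofton} give
\begin{equation}\label{eq:F}
F(Q)=\int_{G(d,k)}\int_{\Sp^{d-1}\cap L}\varphi\Big(\min_{y\in u+L^\perp}\langle(Q+I)y,y\rangle\Big)\dd u\dd L,\qquad
\varphi(s)=\int_0^{s^{-1/2}}\frac{r^{k-1}\dd r}{(1-r^2)^{\frac{d+1}2}}.
\end{equation}
On $(1,\infty)$ the function $\varphi$ is a series in negative powers of $s$ with positive coefficients. So it is decreasing and strictly convex. The minimum in \eqref{eq:F} is concave and increasing in $Q$. For two different matrices the minima differ on an open set of pairs $(L,u)$, because the two ellipsoids have different projections. Hence $F$ is decreasing and strictly convex. It is also orthogonally invariant, and by \eqref{eq:w} its gradient at $Q_0$ is $-\lambda\diag(a_i^2w_i)$ with some $\lambda>0$.

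Let $\cE'\supset K$ be an ellipsoid, and let $\Lambda$ be a Lorentz transformation with $\Lambda\cE'=X_{Q'}$. Then
\[
\cE'=\{x\in\Hy^d:N(x)\le1\},\qquad N(x)=\langle Q'(\Lambda x)',(\Lambda x)'\rangle\ge0.
\]
Let $Q_1$ be the matrix of $N$ on $\{x_0=0\}$. It equals $B^\top Q'B$, where $Bv=(\Lambda(0,v))'$. Since $|Bv|^2=|v|^2+(\Lambda(0,v))_0^2\ge|v|^2$, the ordered eigenvalues of $Q_1$ are at least those of $Q'$. Thus $U_k(\cE')=F(Q')\ge F(Q_1)$.

The contact points belong to $\cE'$, so by homogeneity $N(1,Du_j)\le1-|Du_j|^2$. Multiplying by $c_j$, summing, and using \eqref{eq:bal}, we find
\[
N(e_0)+\sum_ia_i^2w_i\,(Q_1)_{ii}\le1-\sum_ia_i^2w_i=\sum_ia_i^2w_i\,q_i.
\]
Consequently, by convexity,
\[
U_k(\cE')\ge F(Q_1)\ge F(Q_0)-\lambda\sum_ia_i^2w_i\big((Q_1)_{ii}-q_i\big)\ge U_k(\cE(a))+\lambda N(e_0).
\]
If $U_k(\cE')=U_k(\cE(a))$, then $N(e_0)=0$, and $Q_1=Q_0$ by strict convexity. Since $N$ is positive semidefinite, $e_0$ lies in its kernel. Hence $\cE'=X_{Q_1}=\cE(a)$.

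\emph{Case \textup{(b)}.} At a contact point the tangent hemisphere of $\cE(a)$ supports $K$. So for all $x\in K$ and all $j$,
\begin{equation}\label{eq:support}
\langle u_j,D^{-1}x'\rangle\le x_0.
\end{equation}
For $|v|\le1$, multiply \eqref{eq:support} by $c_j(1+\langle v,u_j\rangle)\ge0$ and sum. By \eqref{eq:bal} this gives $\langle v,WD^{-1}x'\rangle\le x_0$. Therefore
\begin{equation}\label{eq:outer}
K\subset\cE(a_1/w_1,\dots,a_d/w_d).
\end{equation}
In particular, $K$ lies in the domain of $p$. So an ellipsoid $\cE'\subset K$ has the form $p^{-1}(z+A\B^d)$ with $A$ symmetric and positive definite. Apply \eqref{eq:support} to the point $p^{-1}(z+Au_j)$, multiply by $c_j$ and sum. We get
\begin{equation}\label{eq:lin}
\sum_i\frac{w_iA_{ii}}{a_i}\le1.
\end{equation}

The function $\log V$ is symmetric and strictly increasing in each $a_i$, and it is concave in the logarithms of the $a_i$. By the inequality of arithmetic and geometric means, it is strictly concave in $a$. Let $\sigma$ be the vector of eigenvalues of $A$ and let $b=(A_{11},\dots,A_{dd})$. Then
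\[
|\cE'|\le V(\sigma)\le V(b)\le V(a)\exp\Big(\gamma\sum_iw_i\Big(\frac{b_i}{a_i}-1\Big)\Big)\le V(a).
\]
The first inequality is \eqref{eq:anderson}, the second follows from Schur's theorem, the third is the tangent inequality for $\log V$ at $a$, and the fourth is \eqref{eq:lin}.

Suppose that equality holds throughout. Then $z=0$. By strict concavity, $b$ is a permutation of $\sigma$, and comparing $\tr A^2$ with $|b|^2$ shows that $A$ is diagonal. Strict concavity also gives $b=a$. Thus $\cE'=\cE(a)$.

\emph{Case \textup{(c)}.} Order the coordinates so that $a_1\ge\dots\ge a_d$, and put $\mu_i=a_i^{-2}$ and $g_i=a_i^2w_i$. By \eqref{eq:gamma},
\[
w_i=\frac1\gamma\,\E\frac1{1+a_i^2t^2},\qquad g_i=\frac1\gamma\,\E\frac{a_i^2}{1+a_i^2t^2}.
\]
Hence $w_1\le1/d$ and $g_1\ge\dots\ge g_d$, with $g_i=g_j$ only if $a_i=a_j$. In particular $g_i\le a_1^2/d$, which proves the last sentence of (c).

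Now assume $g_1<1$. An ellipsoid $\cE'\supset K$ is one of the two components of $\{x\in\Sp^d:\langle Mx,x\rangle\ge0\}$, where $M$ has eigenvalues $1>-\mu_1'\ge\dots\ge-\mu_d'$ with $\mu_i'>0$. By \eqref{eq:bal},
\[
G:=\sum_jc_j\,(1,Du_j)\otimes(1,Du_j)=\diag(1,g_1,\dots,g_d).
\]
The contact points lie in $\cE'$, so \eqref{eq:trace} gives
\[
0\le\tr(MG)\le1-\sum_i\mu_i'g_i=\sum_i(\mu_i-\mu_i')g_i.
\]
As a function of $\mu$, the volume is strictly convex, and its gradient at the point under consideration is $-\frac12\gamma V(a)(g_1,\dots,g_d)$. Hence $|\cE'|\ge V(a)$. Equality forces $\mu'=\mu$ and equality in \eqref{eq:trace}. Since $g_1<1$, and $g_i=g_j$ implies $\mu_i=\mu_j$, it follows that $M=\diag(1,-\mu_1,\dots,-\mu_d)$. As $\cE'$ contains $K$, we conclude that $\cE'=\cE(a)$. \qed

\subsection{Proof of Proposition~\ref{prop:vol}}

Let first $\eps=1$, and let $\xi_0,\dots,\xi_d$ be independent standard Gaussian variables. Since $|\Sp^d|=2\pi\kappa_{d-1}$,
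\begin{equation}\label{eq:gauss}
V(a)=2\pi\kappa_{d-1}\,\mathbb P\Big(\xi_0\ge\Big(\sum_{i=1}^d\xi_i^2/a_i^2\Big)^{1/2}\Big).
\end{equation}
Polar coordinates in the plane express the Gaussian tail as a mixture of Gaussians (Craig's formula \cite{Craig}). For $r\ge0$,
\[
\mathbb P(\xi_0\ge r)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{-\frac{r^2}{2\cos^2\theta}}\dd\theta=\frac1\pi\int_0^1e^{-\frac{r^2}{2t^2}}\frac{\dd t}{\sqrt{1-t^2}}.
\]
Insert this into \eqref{eq:gauss}. The integration over $\xi_1,\dots,\xi_d$ splits into the factors
\[
\frac1{\sqrt{2\pi}}\int_\R e^{-\frac{s^2}2-\frac{s^2}{2a_i^2t^2}}\dd s=\frac{a_it}{\sqrt{1+a_i^2t^2}},
\]
and \eqref{eq:vol} follows. Replacing $a$ by $\sqrt\eps\,a$, we obtain for all $\eps>0$
\[
\int_{\B^d}\frac{\dd x}{(1+\eps|Dx|^2)^{\frac{d+1}2}}=2\kappa_{d-1}\int_0^1\frac{t^d\dd t}{\sqrt{1-t^2}\,\prod_j\sqrt{1+\eps a_j^2t^2}}.
\]
Both sides are real analytic in $\eps$ on $(-1/\max_ia_i^2,\infty)$. So the identity holds for $\eps=-1$ when all $a_i<1$, which is \eqref{eq:vol} in $\Hy^d$.

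Return to $\eps=1$. With $\mu_j=a_j^{-2}$, formula \eqref{eq:vol} presents $V$ as a mixture of the strictly convex functions $\prod_j(\mu_j+t^2)^{-1/2}$. Hence $V$ is strictly convex in $\mu$.

For the concavity we pass to logarithmic variables, as is customary for unconditional sets (cf.\ \cite{CFM}). The variables $\zeta_i=\log|\xi_i|$ have log-concave densities, proportional to $\exp(\zeta-e^{2\zeta}/2)$. With $\alpha_i=\log a_i$, formula \eqref{eq:gauss} reads
\[
V=\pi\kappa_{d-1}\,\mathbb P\Big(\sum_{i=1}^de^{2(\zeta_i-\zeta_0-\alpha_i)}\le1\Big).
\]
The inequality inside defines a convex set of pairs $(\zeta,\alpha)$. By Pr\'ekopa's theorem, $\log V$ is concave in $\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:incl}}

By Theorem~\ref{thm:contact}, an extremal ellipsoid in case (a) or (b) is balanced and hence unique. It remains to prove existence.

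For (ii), place $K$ in the domain of $p$. The set of pairs $(z,A)$ with $z+A\B^d\subset p(K)$ is compact, and the volume is continuous on it. The maximum is positive, so it is attained at a non-degenerate ellipsoid. Applying this to $K^\circ$ and using \eqref{eq:polar} gives the assertion about $U_1$.

For (i), let $K$ contain a ball of radius $r$. Consider an ellipsoid containing $K$ and congruent to $X_Q$, where $Q=\diag(q_i)$ and $q_1\le\dots\le q_d$. On $X_Q$ we have $|x_d|\le q_d^{-1/2}$, and $|x_d|$ is the hyperbolic sine of the distance to a hyperplane. Hence $q_d\le\bar q:=\sinh^{-2}r$. Taking $y=u$ in \eqref{eq:F} gives
\[
F(Q)\ge c\int_{\Sp^{d-1}}\varphi\big(1+q_1+\bar q\,(1-u_1^2)\big)\dd u
\]
with some $c>0$. As $s\downarrow1$, the function $\varphi(s)$ is of order $(s-1)^{-(d-1)/2}$, and $(1-u_1^2)^{-(d-1)/2}$ is not integrable over $\Sp^{d-1}$. So the right-hand side tends to infinity as $q_1\to0$.

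Along a minimizing sequence, therefore, all $q_i$ stay in a compact subset of $(0,\infty)$. The diameters are then bounded, and the centres stay at a bounded distance from $K$. A subsequence converges to a minimizing ellipsoid.

The first inclusion of Corollary~\ref{cor:incl} is \eqref{eq:outer}. For the second, let $|v|\le1$. By \eqref{eq:bal},
\[
DWv=\sum_jc_j(1+\langle v,u_j\rangle)\,Du_j
\]
is a convex combination of points of $p(K)$. Hence $DW\B^d\subset p(K)$. \qed

\begin{thebibliography}{99}

\bibitem{And} T.~W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, \emph{Proc. Amer. Math. Soc.} 6 (1955), 170--176.

\bibitem{Ball91} K.~Ball, Volume ratios and a reverse isoperimetric inequality, \emph{J. London Math. Soc. (2)} 44 (1991), 351--359.

\bibitem{Ball92} K.~Ball, Ellipsoids of maximal volume in convex bodies, \emph{Geom. Dedicata} 41 (1992), 241--250.

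\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi, B.~Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, \emph{J. Funct. Anal.} 214 (2004), 410--427.

\bibitem{Craig} J.~W. Craig, A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations, \emph{Proc. IEEE MILCOM} (1991), 571--575.

\bibitem{DLL} L.~Danzer, D.~Laugwitz, H.~Lenz, \"Uber das L\"ownersche Ellipsoid und sein Analogon unter den einem Eik\"orper einbeschriebenen Ellipsoiden, \emph{Arch. Math.} 8 (1957), 214--219.

\bibitem{GHS} F.~Gao, D.~Hug, R.~Schneider, Intrinsic volumes and polar sets in spherical space, \emph{Math. Notae} 41 (2003), 159--176.

\bibitem{Gruber} P.~M. Gruber, Application of an idea of Voronoi to John type problems, \emph{Adv. Math.} 218 (2008), 309--351.

\bibitem{GSZ} A.~Gusakova, E.~Spodarev, D.~Zaporozhets, Intrinsic volumes of ellipsoids, arXiv:2206.14002.

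\bibitem{John} F.~John, Extremum problems with inequalities as subsidiary conditions, in: \emph{Studies and Essays Presented to R.~Courant}, Interscience, New York, 1948, 187--204.

\bibitem{MTY} S.~Myroshnychenko, K.~Tatarko, V.~Yaskin, Unique determination of ellipsoids by their dual volumes, \emph{Int. Math. Res. Not. IMRN} (2022).

\bibitem{MTY26} S.~Myroshnychenko, K.~Tatarko, V.~Yaskin, Unique determination of ellipsoids by their intrinsic volumes, arXiv:2611.24923.

\bibitem{Pre} A.~Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{San} L.~A. Santal\'o, \emph{Integral Geometry and Geometric Probability}, Addison-Wesley, Reading, 1976.

\bibitem{Schr} H.-P. Schr\"ocker, Uniqueness results for minimal enclosing ellipsoids, \emph{Comput. Aided Geom. Design} 25 (2008), 756--762.

\bibitem{ST} A.~Seeger, M.~Torki, Conic version of Loewner--John ellipsoid theorem, \emph{Math. Program.} 155 (2016), 403--433.

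\bibitem{Theo} C.~M. Theobald, An inequality for the trace of the product of two symmetric matrices, \emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975), 265--267.

\bibitem{WS12} M.~J. Weber, H.-P. Schr\"ocker, Minimal area conics in the elliptic plane, \emph{Adv. Geom.} 12 (2012), 665--684.

\bibitem{WS13} M.~J. Weber, H.-P. Schr\"ocker, Minimal area ellipses in the hyperbolic plane, \emph{Beitr. Algebra Geom.} 54 (2013), 181--200.

\end{thebibliography}

\end{document}
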